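\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\med}{med}

\begin{document}
\title{The size of peak-pit Condorcet domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Condorcet domain is a set of rankings on which majority voting never cycles. Whenever the maximum size of such a domain is known, a peak-pit domain attains it. We prove that a peak-pit domain on $n$ alternatives has at most $(11/4)^n/(n+1)$ elements, with no assumption of maximal width. We also prove that adding one alternative multiplies the largest size of a peak-pit domain by less than $31/11$. Both results rest on a bound for the average degree of the associated median graph, whose leading constant is within $4\%$ of best possible. Finally, we show that closed connected Condorcet domains have the same growth rate in the Coxeter types $A$, $B$ and $D$.
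\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Majority voting on three or more alternatives can produce a cycle. A set $D$ of linear orders is a \emph{Condorcet domain} if this never happens when an odd number of voters choose their orders from $D$. The main quantitative problem of the subject is to determine the maximum size $f(n)$ of a Condorcet domain on $n$ alternatives. The known values, the last of them obtained by computer \cite{Fis97,Fis02,ALLMR,LMR}, are
\begin{equation}\label{eq:values}
f(1),\dots,f(8)=1,\ 2,\ 4,\ 9,\ 20,\ 45,\ 100,\ 224.
\end{equation}
The best published lower bound is $\Omega(2.198^n)$ \cite{KMRZ26}. Raz \cite{Raz} proved that $f(n)\le C^n$ for an unspecified constant $C$. Fishburn \cite{Fis02} conjectured that $f(n+m)\le f(n+1)f(m+1)$, which would give $f(n)<2.591^{n-2}$ for large $n$.

A domain is \emph{peak-pit} if every triple of alternatives has a member that is never ranked first among the three, or a member that is never ranked last. Such a domain is Condorcet \cite{Sen}. Let $h(n)$ be the maximum size of a peak-pit domain on $n$ alternatives, with $h(0)=1$. We have $h(n)=f(n)$ for $n\le8$, and the record domains found in \cite{KMRZ26} for $9\le n\le20$ are all peak-pit. The coherent domains of \cite{KMRZ25} give $h(n)=\Omega(2.197^n)$.

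Good upper bounds are available for maximal peak-pit domains that contain two mutually reverse orders. These are the domains of tiling type \cite{GR,DKK}, and their elements are the cutpaths of a pseudoline arrangement. Knuth \cite{Knuth} bounded the number of cutpaths by $3^n$. Felsner and Valtr \cite{FV} lowered the base to $2.487$, and Dallant \cite{Dallant} lowered it to $2.461$. These arguments use planarity, and already the maximum domain for $n=8$ is not of tiling type \cite{LMR}. Our main theorem needs no planarity.

\begin{theorem}\label{thm:main}
For all $n\ge0$, we have $h(n)\le\dfrac{(11/4)^n}{n+1}$.
\end{theorem}

Concatenating domains shows that $h(n+m)\ge h(n)h(m)$. Hence $\alpha:=\lim h(n)^{1/n}$ exists, and $2.197\le\alpha\le2.75$.

The proof goes through the median graph $G_D$ associated with a closed Condorcet domain $D$ \cite{PS,GP}. Write $e(D)$ for its number of edges, and $D_{-x}$ for the set of orders obtained from $D$ by deleting the alternative $x$.

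\begin{theorem}\label{thm:degree}
Let $D$ be a maximal peak-pit domain on $n\ge1$ alternatives. Then
\[
e(D)\le\frac{20n-9}{62}\,|D|\qquad\text{and}\qquad\sum_x|D_{-x}|\ge\frac{11n+9}{31}\,|D|.
\]
\end{theorem}

We prove this for a wider class of domains. In that class the coefficient $10/31=0.3225\ldots$ of $n$ in the first inequality cannot be replaced by anything below $5/16=0.3125$; see Example~\ref{ex:sharp}. The second inequality controls each single step of the sequence $h(n)$, which a bound on its growth does not do.

\begin{cor}\label{cor:ratio}
For all $n\ge1$, we have $h(n)\le\dfrac{31n}{11n+9}\,h(n-1)$. In particular, Fishburn's inequality $h(n+m)\le h(n+1)h(m+1)$ holds for all $n\ge1$ and $1\le m\le3$.
\end{cor}

Gao and Peng \cite{GP} extended Condorcet domains to finite Coxeter groups, and showed that a maximal domain is peak-pit exactly when it is connected. Let $h(W)$ be the maximum size of a closed connected Condorcet domain in a Coxeter group $W$. The constant $\alpha$ governs all the classical types.

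\begin{theorem}\label{thm:BD}
If $W$ has type $B_n$ or $D_n$, then $h(n)\le h(W)\le(n^2+1)\,h(n)$. Hence $h(W)=\alpha^{n+o(n)}$ and $h(W)\le n(11/4)^n$.
\end{theorem}

These results fall short of Fishburn's conjecture in two ways. The base $2.75$ is larger than $2.591$. Moreover, we do not bound arbitrary Condorcet domains, only peak-pit domains and those built from them by replacement (Remark~\ref{rmk:replacement}).

Two ingredients are borrowed. Encoding a vertex of a median graph by its descents is standard; see for instance \cite{BC}. Bounding a density by a linear program in local statistics follows the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}. Our local statistic is the distance between consecutive descents.

The paper proceeds as follows. Section~\ref{sec:connected} develops descents and windows in connected domains. In Section~\ref{sec:degree} we prove Theorem~\ref{thm:degree} and Corollary~\ref{cor:ratio}, and in Section~\ref{sec:growth} we prove Theorem~\ref{thm:main}. Section~\ref{sec:BD} contains the proof of Theorem~\ref{thm:BD} and a construction of large disconnected domains in types $B$ and $D$.

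\section{Connected Condorcet domains}\label{sec:connected}

\subsection{Basic settings}\label{subsec:basic}
We follow the conventions of \cite{GP}. Let $W$ be a finite Coxeter group with root system $\Phi$, and put $I(w)=\{\beta\in\Phi\mid w^{-1}\beta\in\Phi^-\}$. A \emph{root-triple} consists of three roots satisfying a linear relation with positive coefficients. A nonempty set $D\subseteq W$ is a \emph{Condorcet domain} if every root-triple has two members that never lie together in $I(w)$ for $w\in D$. It is \emph{closed} if it contains the majority outcome of every tie-free profile on $D$. Maximal Condorcet domains are closed \cite{PS,GP}. In type $A$ the elements of $W$ are linear orders and the positive roots correspond to pairs of alternatives, and we recover the classical notions.

Let $\Delta(u,v)$ be the set of positive roots lying in exactly one of $I(u)$ and $I(v)$. An \emph{edge} of $D$ is a pair $u,v\in D$ with $|\Delta(u,v)|=1$. Equivalently, $v=us$ for a simple reflection $s$. The root in $\Delta(u,v)$ is the \emph{label} of the edge. The domain is \emph{connected} if these edges form a connected graph. For a closed connected domain this graph is $G_D$, and $e(D)$ denotes its number of edges.

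If $D$ is closed and $u,v,w\in D$, then $D$ contains their majority outcome $\med(u,v,w)$, which satisfies
\[
\Delta\bigl(u,\med(u,v,w)\bigr)=\Delta(u,v)\cap\Delta(u,w).
\]

\begin{lemma}\label{lem:geodesic}
Let $D$ be closed and connected, and let $u\ne v$ lie in $D$. Then some edge at $u$ has its label in $\Delta(u,v)$. Consequently, $u$ and $v$ are joined by a path in $D$ whose labels all lie in $\Delta(u,v)$.
\end{lemma}
\begin{proof}
Take a path $u=w_0,\dots,w_m=v$ in $D$, and put $z_i=\med(u,v,w_i)$. The set $\Delta(u,z_i)=\Delta(u,v)\cap\Delta(u,w_i)$ changes by at most one root at each step. It is empty for $i=0$ and nonempty for $i=m$. The first time it is nonempty, $\{u,z_i\}$ is the required edge. The second statement follows by induction on $|\Delta(u,v)|$.
\end{proof}

\begin{defin}
Fix a base element $o\in D$. A \emph{descent} of $v\in D$ is a root in $\Delta(o,v)$ that labels an edge of $D$ at $v$. We write $M(v)$ for the set of descents of $v$.
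\end{defin}

The label of an edge is a descent of exactly one of its endpoints, so
\begin{equation}\label{eq:edges}
e(D)=\sum_{v\in D}|M(v)|.
\end{equation}

\begin{lemma}\label{lem:descents}
Let $D$ be closed and connected, and let $u,v\in D$. If $M(v)\subseteq\Delta(o,u)$, then $\Delta(o,v)\subseteq\Delta(o,u)$. In particular, the map $v\mapsto M(v)$ is injective.
\end{lemma}
\begin{proof}
Put $z=\med(v,o,u)$, so that $\Delta(v,z)=\Delta(o,v)\setminus\Delta(o,u)$. If this set were nonempty, it would contain a descent of $v$ by Lemma~\ref{lem:geodesic}. This contradicts the hypothesis.
\end{proof}

\subsection{Windows in type $A$}\label{subsec:windows}
From here to the end of Section~\ref{sec:growth}, domains consist of linear orders on a set $X$ of alternatives. An edge has \emph{level} $k$ if it exchanges the alternatives in positions $k$ and $k+1$.

Every connected Condorcet domain is peak-pit. Indeed, its restriction to a triple is a connected subset of the hexagon of all six orders, and any five vertices of the hexagon contain a Condorcet cycle. So the restriction misses two adjacent vertices, and these have the same first or the same last alternative. For the converse we use the following theorem of Li; see also \cite{GP}.

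\begin{theorem}[\cite{Li}]\label{thm:Li}
A domain that is maximal among peak-pit domains is connected and is a maximal Condorcet domain.
\end{theorem}

A \emph{prefix} of an order is the set of its first $j$ alternatives, for some $j\ge0$. If $S$ is a prefix of both $u$ and $v$, their \emph{splice} at $S$ lists $S$ as in $u$ and then $X\setminus S$ as in $v$.

\begin{defin}
A Condorcet domain is \emph{regular} if it is closed, connected, and contains all splices of its elements.
\end{defin}

On each triple, a splice of $u$ and $v$ agrees with $u$ or with $v$. Hence a maximal Condorcet domain contains all splices of its elements. By Theorem~\ref{thm:Li}, \emph{every maximal peak-pit domain is regular}.

Let $D$ be regular, and let $S\subseteq T$ be prefixes of some $v\in D$. The \emph{window} $D[S,T]$ is the set of restrictions to $T\setminus S$ of the orders in $D$ that have both $S$ and $T$ as prefixes.

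\begin{lemma}\label{lem:window}
In this situation, replacing the segment of $v$ on $T\setminus S$ by any member of $D[S,T]$ gives an element of $D$. The window $D[S,T]$ is regular.
\end{lemma}
\begin{proof}
The replacement is achieved by two splices. It identifies $D[S,T]$ with the set of orders in $D$ that agree with $v$ on every pair not contained in $T\setminus S$. This set is closed under majority outcomes and under splices, and it is connected by Lemma~\ref{lem:geodesic}.
\end{proof}

The next lemma replaces planarity in our arguments. Its first part says that two alternatives cross in only one place, as two pseudolines do.

\begin{lemma}\label{lem:crossings}
Let $D$ be a regular domain on $g$ alternatives.
\begin{enumerate}
\item All edges with a given label $\{a,b\}$ have the same set of alternatives above $a$ and $b$. In particular, they have the same level.
\item If $g\ge3$, then at most $g$ labels have level $1$ or level $g-1$.
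\item For any base order, the descents of an order $v\in D$ are pairwise disjoint pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $D$ is peak-pit, its restriction to a triple $\{a,b,c\}$ cannot contain all four of
\begin{equation}\label{eq:forbidden}
abc,\quad bac,\quad cab,\quad cba.
\end{equation}
This proves (1).

For (2), let $A$ be the set of alternatives that can be ranked first, and let $B$ be the set of those that can be ranked last. The labels of level $1$ form a graph on $A$, and we claim that it is a forest. Let $\{a,b\}$ be such a label. By \eqref{eq:forbidden}, all orders beginning with a given $c\in A$ agree on $\{a,b\}$. This divides $A$ into two classes, one containing $a$ and the other containing $b$. Any other label of level $1$ joins two orders that agree on $\{a,b\}$, so it lies within one class. Thus $\{a,b\}$ is on no cycle, and the claim follows.

So at most $|A|-1$ labels have level $1$. Likewise, at most $|B|-1$ have level $g-1$. Three alternatives in $A\cap B$ would violate the peak-pit condition, so $|A|+|B|\le g+2$. This proves (2).

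For (3), suppose that $a,b,c$ are consecutive in $v$, and that $\{a,b\}$ and $\{b,c\}$ are both descents. The two corresponding neighbors of $v$ restrict to $bac$ and $acb$, while the base order restricts to $cba$. These three orders form a Condorcet cycle, which is impossible.
\end{proof}

\section{The average degree}\label{sec:degree}

Throughout this section, $D$ is a regular domain on $n\ge1$ alternatives with a base order $o$.

\subsection{Gaps}
Suppose that $v\in D$ has $k$ descents. By Lemma~\ref{lem:crossings}(3), they cut the remaining alternatives of $v$ into $k+1$ segments, some of which may be empty. We call these segments the \emph{gaps} of $v$, and denote their sizes from top to bottom by $g_0,\dots,g_k$. Thus $g_0+\dots+g_k=n-2k$.

A gap lies between two prefixes of $v$, so it determines a window. We write $E_i(v)$ for the window of the $i$th gap.

Let $\phi:\mathbb Z_{\ge0}^2\to\mathbb R_{\ge0}$ be any function. For a regular domain $E$, define
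\[
\Lambda(E)=\sum_e\phi(a_e,b_e).
\]
Here $e$ runs over the labels of $E$, and $a_e$ and $b_e$ are the numbers of alternatives above and below $e$ on an edge with that label. They are well defined by Lemma~\ref{lem:crossings}(1).

\begin{prop}\label{prop:balance}
With $k$ and $g_i$ depending on $v$ as above,
\[
\sum_{v\in D}\sum_{i=1}^k\phi(g_{i-1},g_i)\le\sum_{v\in D}\sum_{i=0}^k\Lambda\bigl(E_i(v)\bigr).
\]
\end{prop}
\begin{proof}
Let $e$ be the $i$th descent of $v$. Consider the segment of $v$ formed by $e$ and the two gaps next to it, and let $E$ be the window of this segment. Replace the segment by a member of $E$ that disagrees with $o$ on as few pairs as possible. By Lemma~\ref{lem:window}, the result is an order $v'\in D$.

We claim that $M(v')=M(v)\setminus\{e\}$. There are three kinds of adjacent pairs in $v'$.
\begin{itemize}
\item A pair inside the segment is not a descent, by the choice of the replacement.
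\item A pair outside the segment labels an edge at $v'$ if and only if it labels an edge at $v$, by Lemma~\ref{lem:window}. So $v$ and $v'$ have the same descents outside the segment.
\item If a pair has just one member in the segment, its other member belongs to the previous or the next descent of $v$. That descent is also a descent of $v'$, so the pair is not a descent, by Lemma~\ref{lem:crossings}(3).
\end{itemize}
This proves the claim.

It follows that the segment is a gap of $v'$ with window $E$. The pair $e$ is a label of $E$, with $(a_e,b_e)=(g_{i-1},g_i)$. We have therefore sent the term on the left indexed by $(v,e)$ to an equal term on the right, indexed by $v'$, one of its gaps, and the label $e$. This map is injective, because $M(v)=M(v')\cup\{e\}$ determines $v$ by Lemma~\ref{lem:descents}. All terms are nonnegative, so the inequality follows.
\end{proof}

\subsection{A weight function}
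Proposition~\ref{prop:balance} says that short gaps must be paid for by longer ones. We make this quantitative with the weights
\[
\begin{array}{c|cccccccc}
g&0&1&2&3&4&5&6&\ge7\\\hline
\mu(g)&11&1&2&-1&-1&-6&-1&-11
\end{array}
\]
and the function $\phi(a,b)=\max\{0,\ \mu(a)+\mu(b)\}$.

\begin{lemma}\label{lem:weights}
If $E$ is a regular domain on $g\ge0$ alternatives, then $\Lambda(E)\le2\mu(g)+20g-22$.
\end{lemma}
\begin{proof}
For $g\le1$ both sides are $0$. For $g=2$ there is at most one label, of weight $22$, and the right side is $22$.

Let $g\ge3$. There are at most $\binom g2$ labels, and each has $a_e+b_e=g-2$. By Lemma~\ref{lem:crossings}(2), at most $g$ labels have $a_e=0$ or $b_e=0$, and these have weight $p=\phi(0,g-2)$. Let $q$ be the largest value of $\phi(a,b)$ with $a,b\ge1$ and $a+b=g-2$, and let $q=0$ if $g=3$. Whenever $p\ge q$, we obtain $\Lambda(E)\le gp+(\binom g2-g)q$. This gives the following table.
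\[
\begin{array}{c|cccccc}
g&3&4&5&6&7&8\\\hline
p&12&13&10&10&5&10\\
q&0&2&3&4&1&1\\
gp+(\binom g2-g)q&36&56&65&96&49&100\\
2\mu(g)+20g-22&36&56&66&96&96&116
\end{array}
\]
For $a+b\ge7$, the only nonzero values of $\phi$ are $\phi(2,6)=\phi(6,2)=1$. So $\Lambda(E)\le45$ for $g\ge9$, while the right side is at least $136$.
\end{proof}

\begin{prop}\label{prop:degree}
Every regular domain $D$ on $n\ge1$ alternatives satisfies $e(D)\le\frac{20n-9}{62}|D|$.
\end{prop}
\begin{proof}
For each $v\in D$, the definition of $\phi$ gives
\[
2\sum_{i=0}^k\mu(g_i)\le\mu(g_0)+\mu(g_k)+\sum_{i=1}^k\phi(g_{i-1},g_i).
\]
Sum this over $v$, and apply Proposition~\ref{prop:balance} and Lemma~\ref{lem:weights}. The terms $2\mu(g_i)$ cancel, leaving
\begin{equation}\label{eq:sum}
0\le\sum_{v\in D}\Bigl(\mu(g_0)+\mu(g_k)+20(n-2k)-22(k+1)\Bigr).
\end{equation}

We have $g_0=0$ exactly when $v$ has a descent of level $1$. The edges of level $1$ form a matching, so this happens for at most half of the orders in $D$. Since $\mu(g)\le2$ for $g\ge1$, we get $\sum_v\mu(g_0)\le\frac{13}2|D|$. The same bound holds for $\sum_v\mu(g_k)$. By \eqref{eq:edges}, inequality \eqref{eq:sum} now yields $62\,e(D)\le(20n-9)|D|$.
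\end{proof}

\subsection{Deleting an alternative}

\begin{lemma}\label{lem:deletion}
Every regular domain $D$ on $n$ alternatives satisfies $\sum_x|D_{-x}|\ge n|D|-2e(D)$.
\end{lemma}
\begin{proof}
Suppose that $u,v\in D$ agree after $x$ is deleted, and that no descent of either order contains $x$. Then $M(v)\subseteq\Delta(o,u)$ and $M(u)\subseteq\Delta(o,v)$, so $u=v$ by Lemma~\ref{lem:descents}. Hence $|D_{-x}|$ is at least the number of orders in $D$ with no descent containing $x$. An order $v$ is counted in this way for $n-2|M(v)|$ alternatives $x$. Summing and using \eqref{eq:edges} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree} and Corollary~\ref{cor:ratio}]
A maximal peak-pit domain is regular, so the theorem follows from Proposition~\ref{prop:degree} and Lemma~\ref{lem:deletion}. Apply it to a domain of size $h(n)$. Each $D_{-x}$ is peak-pit, so $n\,h(n-1)\ge\frac{11n+9}{31}h(n)$.

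In particular, $h(n+m)\le(31/11)^{m-1}h(n+1)$. For $m=1,2,3$, the factor $(31/11)^{m-1}$ is at most $h(m+1)=2,4,9$, respectively.
\end{proof}

\begin{ex}\label{ex:sharp}
Split $n=2k\ge4$ alternatives into pairs $P_1,\dots,P_k$. List the pairs in this order, ranking each pair either way. Then, at any subset of the $k-1$ boundaries between pairs, exchange the two alternatives next to the boundary. We obtain a connected domain $D$ of size $2^{2k-1}$.

Equivalently, $D$ is defined by three conditions: $P_i$ precedes $P_j$ when $j\ge i+2$; no member of $P_{i+1}$ precedes both members of $P_i$; and no member of $P_i$ follows both members of $P_{i+1}$. These conditions are preserved by majority outcomes and by splices, so $D$ is regular.

Each boundary contributes $|D|/2$ edges. Each end pair contributes $|D|/4$ edges, and every other pair contributes $|D|/8$. Hence $e(D)=(\frac{5n}{16}-\frac14)|D|$.
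\end{ex}

\section{The growth rate}\label{sec:growth}

Corollary~\ref{cor:ratio} already gives $\alpha\le31/11$. To do better, we play Lemma~\ref{lem:deletion} against the number of labels. A large domain has many edges, but there are only $\binom n2$ labels, and the edges with one label are counted by two smaller domains.

\subsection{Edges by level}
For a regular domain $D$ on $n$ alternatives, let $r_k|D|$ be the number of edges of level $k$.

\begin{lemma}\label{lem:levels}
For $1\le j\le n-1$, both $r_1+\dots+r_j$ and $r_{n-1}+\dots+r_{n-j}$ are at most $\frac12+\frac{10}{31}(j-1)$. Moreover,
\[
\sum_{k=1}^{n-1}\frac{r_k}{h(k-1)\,h(n-k-1)}\le\frac1{|D|}\binom n2.
\]
\end{lemma}
\begin{proof}
Group the orders in $D$ according to their last $n-j-1$ entries. Each group is a copy of a window on $j+1$ alternatives, and the edges within groups are exactly the edges of level at most $j$. Proposition~\ref{prop:degree} gives $r_1+\dots+r_j\le\frac{20j+11}{62}$, which is the stated bound. The other end is symmetric.

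Let $e$ be a label of level $k$, and let $S$ be the set of alternatives above it. An edge with label $e$ is determined by one member of $D[\emptyset,S]$ and one member of $D[S\cup e,X]$. Both windows are peak-pit, so there are at most $h(k-1)h(n-k-1)$ such edges. Summing over at most $\binom n2$ labels gives the last inequality.
\end{proof}

Call a sequence $\omega_1,\dots,\omega_{n-1}\ge0$ \emph{unimodal} if $\omega_k=\omega_{n-k}$ for all $k$ and $\omega_k$ is nondecreasing for $k\le n/2$. Write $\omega^*$ for its maximum, and put
\[
L(\omega)=\frac{10}{31}\sum_{k=1}^{n-1}\omega_k+\frac{11}{31}\,\omega_1-\frac{3n+146}{682}\,\omega^*.
\]

\begin{lemma}\label{lem:abel}
Let $n\ge3$. If $\sum_kr_k\ge\frac{7n-4}{22}$ and $\omega$ is unimodal, then $\sum_kr_k\omega_k\ge L(\omega)$.
\end{lemma}
\begin{proof}
Put $\bar r_1=\bar r_{n-1}=\frac12$, and $\bar r_k=\frac{10}{31}$ for the other $k$. By Lemma~\ref{lem:levels}, the partial sums of $r$ from either end are at most those of $\bar r$. The numbers $\omega^*-\omega_k$ decrease weakly from each end and vanish in the middle. Summation by parts on each half gives $\sum r_k(\omega^*-\omega_k)\le\sum\bar r_k(\omega^*-\omega_k)$. Therefore
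\[
\sum r_k\omega_k\ge\sum\bar r_k\omega_k-\omega^*\Bigl(\sum\bar r_k-\sum r_k\Bigr).
\]
The expression in parentheses is at most $\frac{10n+1}{31}-\frac{7n-4}{22}=\frac{3n+146}{682}$.
\end{proof}

\subsection{The induction}
Put $H(g)=\frac34\cdot\frac{(11/4)^g}{g+1}$. The values \eqref{eq:values} and Corollary~\ref{cor:ratio} give
\[
h(9)\le578,\qquad h(10)\le1505,\qquad h(11)\le3947,\qquad h(12)\le10413.
\]
Together with \eqref{eq:values}, these show that $h(g)\le\theta_gH(g)$ for $g\le12$, where
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccccc}
g&0&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
\theta_g&4/3&.97&1.06&1.03&1.05&1.02&.98&.90&.83&.86&.90&.94&.97
\end{array}
\]
Set $\theta_g=1$ for $g\ge13$. The following lemma contains the rest of the arithmetic.

\begin{lemma}\label{lem:numerics}
For every $n\ge13$, there is a unimodal sequence $\omega$ with
\[
\omega_k\le\frac{k(n-k)}{\theta_{k-1}\theta_{n-k-1}}\quad\text{for all }k,\qquad\text{and}\qquad L(\omega)\ge\frac6{121}(n^3-n).
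\]
\end{lemma}
\begin{proof}
For $13\le n\le21$, use the table below. The third column is rounded down and the fourth is rounded up.
\[
\begin{array}{clcc}
\toprule
n&\omega_1,\dots,\omega_{\lfloor n/2\rfloor}&L(\omega)&\frac6{121}(n^3-n)\\\midrule
13&9,25,32,42,42,42&115&109\\
14&10,26,34,45,51,51,51&145&136\\
15&10,27,36,47,55,63,63&180&167\\
16&11,28,37,49,58,68,77,77&218&203\\
17&12,30,39,52,60,71,83,96&262&243\\
18&12,32,42,54,63,75,87,103,103&309&289\\
19&13,35,45,58,66,78,91,108,108&360&340\\
20&14,37,48,62,71,82,95,113,113,113&416&396\\
21&15,39,50,66,76,88,100,119,119,119&479&459\\\bottomrule
\end{array}
\]

For $n\ge22$ and $k\le n/2$, put $\omega_k=\lambda_k\,k(n-k)$, where
\[
(\lambda_1,\dots,\lambda_6)=(0.75,\ 1,\ 0.94,\ 0.97,\ 0.95,\ 0.98)
\]
and $\lambda_k=1$ for $k\ge7$. Extend $\omega$ symmetrically. The required upper bound on $\omega_k$ holds because $\lambda_k\le1/\theta_{k-1}$ and $\theta_{n-k-1}\le1$.

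For $k\le6$, we have $\lambda_{k+1}(k+1)/(\lambda_kk)>1.19$ and $(n-k)/(n-k-1)\le16/15$. Hence $\omega$ is unimodal. Moreover,
\[
\sum_k\omega_k=\frac{n^3-n}6-1.84n+6.48,\qquad\omega_1=\frac34(n-1),\qquad\omega^*\le\frac{n^2}4.
\]
Substituting into the definition of $L$ gives
\[
L(\omega)-\frac6{121}(n^3-n)\ge0.003n^3-0.054n^2-0.34n+1.8.
\]
The right side is positive at $n=22$ and increasing for $n\ge22$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\theta_n\le4/3$, it suffices to prove that $h(n)\le\theta_nH(n)$ for all $n$. We know this for $n\le12$. Let $n\ge13$, assume it for all smaller values, and suppose that $h(n)>H(n)$. Let $D$ be a peak-pit domain of size $h(n)$. It is maximal, and hence regular.

Each $D_{-x}$ has size at most $H(n-1)$. By Lemma~\ref{lem:deletion},
\[
n-2\sum_kr_k\le\frac{nH(n-1)}{H(n)}=\frac{4(n+1)}{11}.
\]
Thus $\sum_kr_k\ge\frac{7n-4}{22}$. Taking $\omega$ from Lemma~\ref{lem:numerics} and applying Lemma~\ref{lem:abel}, we obtain
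\begin{equation}\label{eq:lower}
\sum_kr_k\omega_k\ge\frac6{121}(n^3-n).
\end{equation}

On the other hand, the induction hypothesis gives
\[
\omega_k\,h(k-1)\,h(n-k-1)\le\Bigl(\frac34\Bigr)^2\Bigl(\frac{11}4\Bigr)^{n-2}.
\]
By Lemma~\ref{lem:levels} and the assumption $|D|>H(n)$,
\[
\sum_kr_k\omega_k<\binom n2\frac{(3/4)^2(11/4)^{n-2}}{H(n)}=\frac6{121}(n^3-n).
\]
This contradicts \eqref{eq:lower}.
\end{proof}

\begin{remark}\label{rmk:replacement}
Fishburn's replacement scheme \cite{Fis97} substitutes a domain on $m$ alternatives for one alternative of a domain on $n$ alternatives. The result has $n+m-1$ alternatives, and the sizes multiply. Theorem~\ref{thm:main} gives $h(n)\le(11/4)^{n-1}$ for $n\ge1$, and this bound is preserved by replacement. So it holds for every domain built from peak-pit domains by repeated replacement, including those that give the lower bound in \cite{KMRZ26}.

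Our proof does not extend to all Condorcet domains. In a disconnected domain an alternative can jump over a block of others, and then Lemma~\ref{lem:crossings}(1) fails.
\end{remark}

\section{Types $B$ and $D$}\label{sec:BD}

\subsection{Connected domains}
Let $W$ have type $B_n$ or $D_n$. Let $W_J\cong S_n$ be a standard parabolic subgroup obtained by omitting one simple reflection, with root system $\Phi_J$. Two elements $u,v$ lie in the same coset $uW_J$ if and only if $\Delta(u,v)\subseteq u\Phi_J$.

\begin{proof}[Proof of Theorem~\ref{thm:BD}]
For the lower bound, regard a regular domain of size $h(n)$ as a subset of $W_J$. No positive root outside $\Phi_J$ lies in $I(w)$ for $w\in W_J$. Every root-triple not contained in $\Phi_J$ contains such a root, as one sees from the coefficients of the omitted simple root. So the domain is Condorcet in $W$. It remains closed and connected.

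For the upper bound, let $D\subseteq W$ be closed and connected, with base element $o$. Consider a coset $wW_J$ that meets $D$. By Lemma~\ref{lem:geodesic}, the intersection is connected. Left multiplication by $w^{-1}$ turns it into a connected Condorcet domain in $S_n$, which is peak-pit. So it has at most $h(n)$ elements.

In each such coset, choose an element $v\in D$ minimizing $|\Delta(o,v)|$. No descent of $v$ comes from an edge $\{v,vs\}$ with $s\in J$, so $|M(v)|\le1$. By Lemma~\ref{lem:descents}, at most $|\Phi^+|+1\le n^2+1$ elements of $D$ have this property. Hence $|D|\le(n^2+1)h(n)$. The remaining assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Disconnected domains}
We close with a construction that has no counterpart in type $A$. It multiplies sizes like the replacement scheme, but the numbers of coordinates simply add.

\begin{prop}\label{prop:nested}
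There are Condorcet domains of size $13^{\lfloor n/3\rfloor}$ in type $B_n$, and of size $13^{\lfloor(n-1)/3\rfloor}$ in type $D_n$.
\end{prop}
\begin{proof}
Let $\Phi$ have type $B_{a+b}$ or $D_{a+b}$, with $a,b\ge1$. Let $\Psi$ be the subsystem supported on the last $b$ coordinates. Take Condorcet domains $E\subseteq W(B_a)$ and $E'\subseteq W(\Psi)$, and represent their elements by interior points $y$ and $z$ of the corresponding chambers. For small $\varepsilon>0$, the points $(y,\varepsilon z)$ lie in $|E||E'|$ distinct chambers of $\Phi$. We claim that these chambers form a Condorcet domain.

Let $\beta'$ be the projection of a root $\beta$ to the first $a$ coordinates. If $\beta'=0$, then $\beta\in\Psi$. Otherwise $\beta'$ is a root of $B_a$, and the sign of $\beta$ at $(y,\varepsilon z)$ is the sign of $\beta'$ at $y$. Now take a root-triple in $\Phi$. Its projections satisfy the same positive relation, and there are three cases.
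\begin{itemize}
\item If all three projections vanish, the Condorcet condition is inherited from $E'$.
\item If they span a plane, they form a root-triple of $B_a$, and the condition is inherited from $E$.
\item If they span a line, two of them point in opposite directions. The corresponding roots then never lie in the same inversion set.
\end{itemize}
This proves the claim.

In $B_3$, with $s_2$ the middle node, the word $(s_1s_3s_2)^3$ is reduced for the longest element. Its heap has $13$ order ideals, so it gives a Condorcet domain of tiling type of size $13$ \cite{GP}; such domains were counted in all types by Labb\'e and Lange \cite{LL}. Apply the claim repeatedly with $a=3$, using a singleton domain on any coordinates left over.
\end{proof}

\begin{remark}
We have $13^{1/3}>2.35$. If $\alpha<2.35$, as the computations in \cite{KMRZ26} suggest, then Theorem~\ref{thm:BD} shows that maximum Condorcet domains in types $B_n$ and $D_n$ are disconnected for all large $n$. Our bound on $\alpha$ is not strong enough to prove this.
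\end{remark}

\begin{thebibliography}{99}
\bibitem{ALLMR} D. Akello-Egwel, C. Leedham-Green, A. Litterick, K. Markstr\"om and S. Riis, Condorcet domains on at most seven alternatives, \emph{Math. Social Sci.} 133 (2025), 23--33.
\bibitem{BC} J.-P. Barth\'elemy and J. Constantin, Median graphs, parallelism and posets, \emph{Discrete Math.} 111 (1993), 49--63.
\bibitem{Dallant} J. Dallant, Improved bound on the number of pseudoline arrangements via the zone theorem, arXiv:2502.20909.
\bibitem{DKK} V. I. Danilov, A. V. Karzanov and G. Koshevoy, Condorcet domains of tiling type, \emph{Discrete Appl. Math.} 160 (2012), 933--940.
\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins and B. Roberts, Independent sets, matchings, and occupancy fractions, \emph{J. Lond. Math. Soc.} 96 (2017), 47--66.
\bibitem{FV} S. Felsner and P. Valtr, Coding and counting arrangements of pseudolines, \emph{Discrete Comput. Geom.} 46 (2011), 405--416.
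\bibitem{Fis97} P. C. Fishburn, Acyclic sets of linear orders, \emph{Soc. Choice Welf.} 14 (1997), 113--124.
\bibitem{Fis02} P. C. Fishburn, Acyclic sets of linear orders: a progress report, \emph{Soc. Choice Welf.} 19 (2002), 431--447.
\bibitem{GR} \'A. Galambos and V. Reiner, Acyclic sets of linear orders via the Bruhat orders, \emph{Soc. Choice Welf.} 30 (2008), 245--264.
\bibitem{GP} Y. Gao and Y. Peng, Coxeter Condorcet domains, arXiv:2606.01690.
\bibitem{KMRZ25} A. Karpov, K. Markstr\"om, S. Riis and B. Zhou, Coherent domains and improved lower bounds for the maximum size of Condorcet domains, \emph{Discrete Appl. Math.} (2025).
\bibitem{KMRZ26} A. Karpov, K. Markstr\"om, S. Riis and B. Zhou, Improved lower bounds for the maximum size of Condorcet domains, arXiv:2601.07336.
\bibitem{Knuth} D. E. Knuth, \emph{Axioms and Hulls}, Lecture Notes in Computer Science 606, Springer, 1992.
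\bibitem{LL} J.-P. Labb\'e and C. Lange, Cambrian acyclic domains: counting $c$-singletons, arXiv:1802.07978.
\bibitem{LMR} C. Leedham-Green, K. Markstr\"om and S. Riis, The largest Condorcet domain on 8 alternatives, \emph{Soc. Choice Welf.} 62 (2024), 109--116.
\bibitem{Li} G. Li, Equivalence of connected and peak-pit maximal Condorcet domains, in \emph{Computing and Combinatorics}, Springer, 2026, 307--319; arXiv:2505.19520.
\bibitem{PS} C. Puppe and A. Slinko, Condorcet domains, median graphs and the single-crossing property, \emph{Econom. Theory} 67 (2019), 285--318.
\bibitem{Raz} R. Raz, VC-dimension of sets of permutations, \emph{Combinatorica} 20 (2000), 241--255.
\bibitem{Sen} A. K. Sen, A possibility theorem on majority decisions, \emph{Econometrica} 34 (1966), 491--499.
\end{thebibliography}
\end{document}
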